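# Testing Equivalence of Clustering in Nonparametric Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether two datasets on the same subjects have the same clusters when the cluster distributions are unknown and unrestricted. Our main theorem covers every hypothesis about the label distribution in a finite mixture with conditionally independent views. It shows that Le Cam's two-point lower bound is attainable at every parameter value, up to a polylogarithmic factor in the sample size. No identifiability, separation, smoothness or tail condition is needed. This extends the Le Cam–Birgé theory from convex classes to mixtures of products of convex classes. For two clusters with informative views, we find the bound in closed form and show that knowing the cluster distributions improves it by at most a constant factor. For any fixed number of Gaussian clusters, a polynomial-time rank test that is valid without Gaussianity attains the oracle phase diagram.

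## 1 Introduction

Integrative clustering combines several datasets recorded on the same $n$ subjects. It presumes that the datasets divide the subjects in the same way. Let subject $i$ have label $z_i\in[K]$ in a dataset $X$ and label $\sigma_i\in[K]$ in a dataset $Y$. Write $\pi_{kl}$ for the proportion of subjects with labels $(k,l)$, and put
$$\ell(\pi)=\min_{\varsigma}\sum_{k}\sum_{l\ne\varsigma(k)}\pi_{kl},$$
where $\varsigma$ ranges over permutations of $[K]$. Gao and Ma [13] posed the problem
$$H_0:\ell(\pi)=0\qquad\text{vs.}\qquad H_1:\ell(\pi)>\epsilon. \tag{1}$$
They solved it for $K=2$, $X_i\sim N(\pm\theta,I)$ and $Y_i\sim N(\pm\eta,I)$, with $\epsilon=n^{-\beta}$ and signal strengths of order $\sqrt{\log n}$. Their detection boundary has five regimes and is attained by a higher criticism test.

That test compares counts in the far tails with Gaussian probabilities. A small error in the assumed tails therefore looks like a disagreement between the clusterings. We want tests that are valid for arbitrary cluster distributions.

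Some structure is still needed. If $X\mid z=k\sim F_k$ and $Y\mid\sigma=l\sim G_l$, with nothing assumed about the $G_l$, then
$$\sum_{k,l}\pi_{kl}F_k\otimes G_l=\sum_kF_k\otimes\Big(\sum_l\pi_{kl}G_l\Big),$$
so every alternative is also a null distribution. We use the usual assumption of latent class analysis: $X=(X^1,X^2)$ and $Y=(Y^1,Y^2)$, and the four blocks are independent given the labels. An observation then has law
$$R=\sum_{k,l}\pi_{kl}Q_{kl},\qquad Q_{kl}=F^1_k\otimes F^2_k\otimes F^3_l\otimes F^4_l. \tag{2}$$
The $F^j_k$ are arbitrary distributions on arbitrary spaces. The null hypothesis is the class $\mathcal N$ of all mixtures of $K$ product measures on the four blocks.

Let $h$ be the Hellinger distance from $R$ to $\mathcal N$. Le Cam's two-point argument shows that testing needs $n\gtrsim h^{-2}$. For a dominated convex null, this many observations also suffice [5, 21]. That theory does not apply here, because the convex hull of $\mathcal N$ contains every alternative. Nor can $\mathcal N$ in general be covered by finitely many small balls. In other nonconvex models the two-point bound can be off by a power of $n$ [9].

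Our main result, Theorem 3.1, says that the two-point bound is nevertheless sharp up to logarithms. It holds for any number of clusters and views, and for every hypothesis about the label distribution. The components may be unrestricted or confined to dominated convex classes. Besides (1), it covers testing the number of components, testing independence of clusterings, and confidence intervals for mixing proportions.

We also evaluate the bound for (1), assuming that each block is informative.

* For two clusters and arbitrary distributions, it matches up to a constant the bound for an oracle who knows the distributions (Theorem 2.1).
* For four clusters, the oracle can be better by a power of $n$ (Section 3.1).
* For any fixed number of Gaussian clusters, a distribution-free test attains the oracle phase diagram (Theorem 4.1). The diagram of [13] is a special case.

We do not claim that our powers of $\log n$ are optimal. The general procedure is also not claimed to be computationally efficient, although the test in Sections 2 and 4 runs in polynomial time.

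**Related works.** Sparse mixture detection with a known null was developed in [17, 10, 7]. Kotekal [20] extended it, along with the statistic of [13], to general known distributions under a large deviation principle. Distribution-free versions use symmetry [3] or repeated measurements [23], and [24] detects signals shared by two studies. In these three papers the null has no latent clusters.

Identifiability of nonparametric mixtures of products is studied in [16, 1]. Kasahara and Shimotsu [19] bound the number of components through ranks of contingency tables. Gassiat, Rousseau and Vernet [15] estimate the weights efficiently by slowly refining a partition. These procedures are analyzed asymptotically at a fixed distribution, so the analyses do not cover vanishing weights. Independence of clusterings is tested in [14].

Two-point bounds are attained for linear functionals over convex classes [11, 18]. Our benchmark, a procedure valid everywhere and judged at each parameter separately, follows [6]. That one likelihood ratio threshold nearly preserves the Hellinger distance between two given laws is due to [4, 22]. Compton and Valiant [9] and Compton and Li [8] combine this fact with scans over classes of sets, and so do we. The new step is Proposition 3.1, which preserves the distance to a nonconvex, infinite-dimensional class.

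**Paper organization.** Section 2 treats two clusters, and Section 3 gives the general theorem. Section 4 computes the Gaussian phase diagram. Section 5 concerns adaptation. All proofs are in Section 6.

**Notation.** We write $P\varphi=\int\varphi\,dP$, and $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$ for finite measures. For probability measures, $\mathrm{TV}(P,Q)=\frac12\|P-Q\|_1\le H(P,Q)$ and $\mathrm{TV}(P^n,Q^n)\le\sqrt n\,H(P,Q)$. The empirical measure is $\mathbb P_n$, and $n\ge8$ throughout. We put
$$\rho(N)=\sqrt{8\log(4nN)/n}.$$
Subjects are independent, and $\pi$ is the average law of their labels. Upper bounds therefore hold for deterministic as well as random labels. Lower bounds are stated for i.i.d. labels. Constants $c,C$ may change from line to line. They are universal in the results of Sections 3 and 5, and elsewhere depend only on the fixed parameters of the statement.

## 2 Testing with Two Clusters

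In model (2), we number the labels of $Y$ so that $\ell(\pi)=\sum_{k\ne l}\pi_{kl}$. The following condition is used to evaluate the two-point bound. The general theorem does not need it.

**Condition A.** Every row sum and column sum of $\pi$ is at least $\gamma$, and $\|\sum_kc_kF^j_k\|_1\ge\gamma\max_k|c_k|$ for each block $j$ and all $c\in\mathbb R^K$.

For $K=2$, the second requirement follows from $\mathrm{TV}(F^j_1,F^j_2)\ge\gamma$ and implies $\mathrm{TV}(F^j_1,F^j_2)\ge\gamma/2$. It asks only that each block classify better than chance.

### 2.1 The Detection Boundary

Let $h_{\rm or}$ be the distance from $R$ to the set $\{\sum\pi'_{kl}Q_{kl}:\ell(\pi')=0\}$. This is the null hypothesis of an oracle who knows every $F^j_k$, so $h\le h_{\rm or}$. With $q_{kl}$ the density of $Q_{kl}$, define
$$\mathcal I=\sum_{k\ne l}\int\min\Big\{\pi_{kl}q_{kl},\ \frac{(\pi_{kl}q_{kl})^2}{q_{11}\vee q_{22}}\Big\}.$$

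**Theorem 2.1.** *Let $K=2$ and assume Condition A. Then $c\,\mathcal I\le h^2\le h_{\rm or}^2\le C\,\mathcal I$, where $c,C>0$ depend only on $\gamma$.*

In particular, every oracle test of level $\alpha$ has power at most $\alpha+C\sqrt{n\mathcal I}$.

### 2.2 A Rank Test

Suppose $(X,Y)\in\mathbb R^p$, and fix an integer $m$. A *grid* $\mathfrak g$ divides each axis into at most $m$ intervals, and $\mathfrak gP$ is the table of cell probabilities under $P$. We fit the $K$-class model to every such table and keep the worst fit:
$$T_n=\sup_{\mathfrak g}\inf_{P\in\mathcal N}H(\mathfrak g\mathbb P_n,\mathfrak gP).$$
With $\rho_0=m^{p/2}\rho\big((2n+1)^{2p}\big)$, the test is
$$\psi=\mathbf 1\{T_n>2\rho_0\}. \tag{3}$$

It depends only on the coordinatewise ranks. For fixed $K,m,p$ there are polynomially many empirical tables, and the infimum involves a bounded number of parameters. Replacing the infimum by a minimum over a net of Hellinger accuracy $n^{-1/2}$ affects none of our results and gives a polynomial-time algorithm.

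**Theorem 2.2.** *For every $K$, the test (3) has level at most $1/n$ over all of $\mathcal N$. Now let $K=2$ and assume Condition A. Suppose each block is real-valued, and the line splits into at most $m/3$ intervals on each of which $dF^j_1/dF^j_2$ is monotone. Then the power is at least $1-1/n$ whenever $n\mathcal I\ge C\log^5n$, where $C$ depends only on $\gamma$ and $m$.*

For example, let each block be a standard Cauchy variable shifted by $0$ or $\Delta\ge1$. Then $\mathcal I\asymp\ell(\pi)\wedge\ell(\pi)^2\Delta^4$. Up to logarithms, the smallest detectable disagreement is $n^{-1}\vee n^{-1/2}\Delta^{-2}$.

**Remark 2.1.** Each block may first be replaced by a score, either fixed or learned from other subjects. This maps null distributions to null distributions, so a poor score cannot affect the level. The scores $dF^j_1/d(F^j_1+F^j_2)$ preserve $\mathcal I$ and have monotone likelihood ratios. Hence, on arbitrary sample spaces, some distribution-free test succeeds when $n\mathcal I\ge C\log^5n$.

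## 3 The General Problem

### 3.1 The Oracle Can Be Out of Reach

Let $K=4$, and let each block take values in $\{0,\dots,4\}$. Fix linearly independent components whose probabilities are all positive except for
$$F^1_2(0)=F^2_3(0)=F^3_1(0)=F^4_4(0)=0.$$
Take $\pi_{kk}=(1-\epsilon)/4$ and $\pi_{12}=\epsilon$, with $\epsilon\to0$. Condition A holds. The cell $(0,0,0,0)$ is charged by $Q_{12}$ and by no $Q_{kk}$, so $h_{\rm or}^2\asymp\epsilon$.

Now start from $\frac14\sum_kQ_{kk}$, and move a mass of order $\epsilon$ in $F^1_2$ to $0$ so that this cell has the same probability as under $R$. Every other cell has probability bounded below and is matched up to $O(\epsilon)$. Hence $h^2\lesssim\epsilon^2$. The oracle detects $\epsilon\gg n^{-1}$, while a distribution-free test needs $\epsilon\gtrsim n^{-1/2}$. In general, then, the benchmark must be $h$ itself.

### 3.2 The Profile Distance

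Consider $d$ views with sample spaces $\mathcal X_1,\dots,\mathcal X_d$. A subject has a label vector in a given set $\mathcal Z\subset[K]^d$, with law $\pi$. Let $F^j=(F^j_1,\dots,F^j_K)$ be the components of view $j$, and put
$$P_{\pi,F}=\sum_{z\in\mathcal Z}\pi(z)\,F^1_{z_1}\otimes\cdots\otimes F^d_{z_d}.$$
Model (2) has $\mathcal Z=\{(k,k,l,l)\}$. The ordinary latent class model has $\mathcal Z=\{(k,\dots,k)\}$.

The nuisance parameter $F$ ranges over $\mathcal F=\mathcal F_1\times\cdots\times\mathcal F_d$. We assume that each $\mathcal F_j$ is one of the following:

* the set of all $K$-tuples of distributions on $\mathcal X_j$;
* a convex set of $K$-tuples dominated by a $\sigma$-finite measure.

The second case includes known components, Hölder balls of densities, and shifts of one unknown density by given vectors. The *profile distance* of a label law $\pi'$ from the truth $(\pi,F)$ is
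$$h(\pi';\pi,F)=\inf_{F'\in\mathcal F}H(P_{\pi',F'},P_{\pi,F}).$$

### 3.3 Reduction to Finite Tables

A *coarsening* of view $j$ with $m$ levels is a Markov kernel from $\mathcal X_j$ to $[m]$. If $\kappa$ consists of one coarsening for each view, then $\kappa P$ denotes the resulting law on $[m]^d$. The next result says that a short list of small tables retains the profile distance.

**Proposition 3.1.** *For each $F\in\mathcal F$ there are finite lists $\mathcal K_1,\dots,\mathcal K_d$ of coarsenings with $M$ levels, with $M\vee\log|\mathcal K_j|\le(Kd\log n)^{CK}$, such that for all $\pi,\pi'$ and all $F'\in\mathcal F$,*
$$h^2(\pi';\pi,F)\le2\max_{\kappa\in\mathcal K_1\times\cdots\times\mathcal K_d}H^2(\kappa P_{\pi',F'},\kappa P_{\pi,F})+\frac4n. \tag{4}$$

Agreement on these tables does not make $P_{\pi',F'}$ close to the truth. The two laws may even be mutually singular. The proof instead repairs $F'$, one view at a time, while keeping $\pi'$ fixed.

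### 3.4 The Two-Point Bound Is Attained

Let $\mathcal K$ be a family of coarsenings of all $d$ views, with $m$ levels per view. Let $N_{\mathcal K}$ bound the number of its distinct restrictions to any $2n$ points.

Choose a finite set $\mathcal M$ of laws on $[m]^d$ such that every law of the form $P_{\pi,F}$ on $[m]^d$ is within $n^{-1/2}$ of $\mathcal M$ in Hellinger distance. Covering $\pi$ and each of the $dK$ components to $\ell_1$ accuracy $1/((d+1)n)$ gives
$$\log|\mathcal M|\le C(|\mathcal Z|+dKm)\log(dn).$$
We count the events
$$E=\{p_1>(1+2^{-i})p_2\}\subset[m]^d,\qquad p_1,p_2\in\mathcal M,\quad 0\le i\le\lceil\log_2n\rceil.$$
Let $\mathcal A$ consist of the functions $x\mapsto\kappa(E\mid x)$ for these $E$ and all $\kappa\in\mathcal K$. Put $N=N_{\mathcal K}|\mathcal M|^2(2+\log_2n)$, and define
$$S_{\mathcal A}(P,Q)=\sup_{\varphi\in\mathcal A}\big|\sqrt{P\varphi}-\sqrt{Q\varphi}\big|,$$
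$$\widehat C=\big\{\pi':S_{\mathcal A}(\mathbb P_n,P_{\pi',F'})<\rho(N)\text{ for some }F'\in\mathcal F\big\}. \tag{5}$$
Thus $\widehat C$ inverts a variance-stabilized higher criticism statistic, minimized over the nuisance parameter.

**Theorem 3.1.** *Fix any $F\in\mathcal F$, and build $\widehat C$ from the lists of Proposition 3.1. Put $\Lambda_n=|\mathcal Z|(Kd\log n)^{CK}$.*

1. *Under every $(\pi',F')$ with $F'\in\mathcal F$, the set $\widehat C$ contains $\pi'$ with probability at least $1-1/n$.*
2. *For every $\pi$, with probability at least $1-1/n$ under $(\pi,F)$,*
$$\widehat C\subset\{\pi':n\,h^2(\pi';\pi,F)\le\Lambda_n\}.$$
3. *Conversely, any confidence set with coverage $1-\alpha$ over the model contains each $\pi'$ with probability at least $1-\alpha-\sqrt n\,h(\pi';\pi,F)$ under $(\pi,F)$.*

The choice of $F$ affects only which events are counted, and coverage holds whatever the true components are. Section 5 removes the dependence on $F$. For fixed $K$ and $|\mathcal Z|$, the loss $\Lambda_n$ is polynomial in $d$ and $\log n$.

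**Corollary 3.1.** *Let $\mathcal S$ be any set of label laws, and put $h=\inf_{\pi'\in\mathcal S}h(\pi';\pi,F)$. Consider the null hypothesis that the label law lies in $\mathcal S$ and the components lie anywhere in $\mathcal F$. The test that rejects when $\widehat C\cap\mathcal S=\varnothing$ has level at most $1/n$. Its power at $(\pi,F)$ is at least $1-1/n$ if $nh^2>\Lambda_n$. Every test of level $\alpha$ has power at most $\alpha+\sqrt n\,h$.*

Taking $\mathcal S=\{\ell=0\}$ determines the sample size needed for (1), up to logarithms, at every alternative of the form (2).

The theorem also applies to any real functional $T(\pi)$, such as $\ell(\pi)$ or a mixing proportion. Let
$$\omega(\delta)=\sup\{|T(\pi')-T(\pi)|:h(\pi';\pi,F)\le\delta\}.$$
With probability at least $1-1/n$, the confidence set $T(\widehat C)$ lies within $\omega(\sqrt{\Lambda_n/n})$ of $T(\pi)$. By part 3, any interval with coverage $1-\alpha$ has length at least $\omega(c/\sqrt n)$ with probability at least $1-2\alpha-c$.

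## 4 The Gaussian Phase Diagram

Return to model (2), with $K$ and $p$ fixed and $Q_{kl}=N(\mu_{kl},I_p)$, where $\mu_{kl}=(\theta_k,\eta_l)$. Assume that
$$\mu_{kl}/\sqrt{2\log n}\to\bar\mu_{kl}.$$
Assume also that within each block the distances between the $K$ centers tend to infinity, however slowly. Define
$$D(w)=\min_k\|w-\bar\mu_{kk}\|^2,\qquad\beta^*=\min_{k\ne l}\ \sup_{w\in\mathbb R^p}\Big\{\frac{1+(D(w)\wedge1)}2-\|w-\bar\mu_{kl}\|^2\Big\}.$$
Fix $\gamma\in(0,1/K)$. For $\beta>0$, let $\Pi_n(\beta)$ be the set of $\pi$ whose row and column sums are at least $\gamma$ and which satisfy $\ell(\pi)=\sum_{k\ne l}\pi_{kl}\ge n^{-\beta}$.

**Theorem 4.1.** *If $\beta<\beta^*$, the power of the test (3) with $m=4K+1$ tends to one uniformly over $\Pi_n(\beta)$. If $\beta>\beta^*$, there are $\pi\in\Pi_n(\beta)$ with $nh_{\rm or}^2\to0$, so no test is consistent even when all components are known.*

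The formula for $\beta^*$ has the variational form familiar from known-null problems [7, 20]. For two symmetric clusters it is the five-regime boundary of [13]. What is new is that a test valid over all of $\mathcal N$ attains it.

## 5 Adaptive Confidence Sets

Let every $\mathcal F_j$ be unrestricted. Fix classes $\mathcal H_j$ of subsets of $\mathcal X_j$ with VC dimension at most $V\ge1$, subject to the usual measurability conditions. Call $F$ *compatible* if, for each $j$, its components have densities $f^j_k$ with respect to some $\sigma$-finite measure such that
$$\Big\{x:\sum_kc_kf^j_k(x)>0\Big\}\in\mathcal H_j\qquad\text{for all }c\in\mathbb R^K.$$

**Theorem 5.1.** *There is a confidence set of the form (5), depending only on $n,K,\mathcal Z$ and the classes $\mathcal H_j$, with coverage at least $1-1/n$ under all $(\pi,F)$. For every $\pi$ and every compatible $F$, with probability at least $1-1/n$ under $(\pi,F)$, each of its elements $\pi'$ satisfies*
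$$n\,h^2(\pi';\pi,F)\le V|\mathcal Z|(Kd\log n)^{CK^2}.$$

For real-valued views, take $\mathcal H_j$ to be the unions of a bounded number of intervals. A single procedure is then optimal up to logarithms at all of the following:

* exponential tilts $e^{\vartheta x}$ of any unknown base measure;
* Cauchy components with any locations and scales;
* piecewise polynomial densities of bounded complexity.

Components may coincide and weights may vanish.

## 6 Proofs

Section 6.1 states five lemmas. Sections 6.2–6.5 prove the results above, and Section 6.6 proves the lemmas.

We use two classical results. *Harris's inequality* says that bounded increasing functions of independent real variables are nonnegatively correlated. *Fan's minimax theorem* [12] gives $\max_u\inf_vf=\inf_v\max_uf$ for a real function $f(u,v)$ that is concave and upper semicontinuous in $u$ on a compact convex set, and convex in $v$ on a convex set.

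### 6.1 Some Technical Lemmas

**Lemma 6.1.** *Let $P,R$ be distributions with densities $p,r$, and let $\delta=H(P,R)$.*

1. *For bounded $\varphi$, $|R\varphi-P\varphi|\le2\delta\sqrt{R\varphi^2}+\delta^2\sup|\varphi|$.*
2. *Some event $E$ of the form $\{p>(1+2^{-i})r\}$ or $\{r>(1+2^{-i})p\}$, with $0\le i\le\lceil\log_2n\rceil$, satisfies*
$$\delta^2\le C\log n\,\big(\sqrt{P(E)}-\sqrt{R(E)}\big)^2+2/n.$$

**Lemma 6.2.** *Consider $n$ independent observations with average law $R$. Let $\mathcal A$ be a class of $[0,1]$-valued functions with at most $N$ restrictions to any $2n$ points. Then $S_{\mathcal A}(\mathbb P_n,R)<\rho(N)$ with probability at least $1-1/n$.*

**Lemma 6.3.** *Let $R$ in (2) satisfy Condition A. There are $c,C>0$, depending on $K$ and $\gamma$, with the following property. If $P=\sum_{k=1}^Kw_k\bigotimes_jA^j_k\in\mathcal N$ and $\delta=H(P,R)\le c$, then the classes of $P$ can be numbered so that $\|A^j_k-F^j_k\|_1\le C\delta$ for all $j,k$.*

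**Lemma 6.4.** *There is a finite family $\mathcal G$ of functions on $\mathbb R^{2K}$, depending only on $K,d,n$, with the following properties. Each member is a maximum of $M$ linear forms, and $M\vee\log|\mathcal G|\le(Kd\log n)^{CK}$. For any measures $P_1,\dots,P_K,R_1,\dots,R_K$ of mass at most one on a common space, put*
$$\Psi(x)=H^2\Big(\sum_ka_kP_k,\sum_kt_kR_k\Big),\qquad x=(a,t)\in\mathbb R_+^{2K}.$$
*Then some $\Gamma\in\mathcal G$ satisfies*
$$\Big(1-\frac1{2d}\Big)\Psi(x)-\frac{\|x\|_1}{2Kdn}\le\Gamma(x)\le\Psi(x)\qquad\text{for all }x\in\mathbb R_+^{2K}. \tag{6}$$

For $K$-tuples $A,T$ of distributions with density vectors $a,t$, and a positively homogeneous function $\Gamma$, write $\Gamma[A,T]=\int\Gamma(a,t)$. This does not depend on the dominating measure. For a coarsening $\kappa$ of one view, $A\kappa_i\in\mathbb R^K_+$ is the vector of probabilities of level $i$.

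**Lemma 6.5.** *Let $\Gamma$ be a maximum of $M$ linear forms, and let $T=F^j$. There is a coarsening $\kappa$ with $M$ levels, depending only on $\Gamma$, $T$ and $\mathcal F_j$, such that*
$$\inf_{A\in\mathcal F_j}\Gamma[A,T]\le\sum_{i=1}^M\Gamma(B\kappa_i,T\kappa_i)\qquad\text{for every }B\in\mathcal F_j. \tag{7}$$
*Suppose $\mathcal F_j$ is unrestricted, and let $t$ be any density vector of $T$. Then $\kappa(\cdot\mid x)$ can be chosen as a function of the first index maximizing $c_v\cdot t(x)$, for some list of at most $(M+K)^{K+1}$ vectors $c_v$.*

### 6.2 Proofs of Theorem 2.1 and Theorem 2.2

*Proof of Theorem 2.1 (upper bound).* Let $L_{kl}=q_{kl}/(q_{11}\vee q_{22})$, so that
$$\mathcal I=\sum_{k\ne l}\pi_{kl}\,Q_{kl}(1\wedge\pi_{kl}L_{kl}).$$
In each block, the likelihood ratio favors the true label with probability at least $\gamma/2$. Hence $Q_{kl}(L_{kl}\ge1)\ge(\gamma/2)^4$ and $\mathcal I\ge c\,\ell(\pi)^2$. This settles the case $\ell(\pi)>\gamma/2$.

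Otherwise $R_0=\pi_{11}Q_{11}+\pi_{22}Q_{22}$ has density at least $\frac\gamma2(q_{11}\vee q_{22})$. The elementary bound
$$(\sqrt{x+y}-\sqrt x)^2\le y\wedge(y^2/x) \tag{8}$$
gives $H^2(R,R_0)\le C\mathcal I$. Normalizing $R_0$ moves it by at most $\ell(\pi)$ in Hellinger distance and yields an oracle null distribution. ∎

*Proof of Theorem 2.1 (lower bound).* Take $P\in\mathcal N$ and put $\delta=H(P,R)$. Since $\mathcal I\le1$, we may assume that $\delta$ is small enough for Lemma 6.3. By symmetry, it suffices to bound the $(1,2)$ term of $\mathcal I$ by $C\delta^2$.

Write $\epsilon=\pi_{12}$ and $Q=Q_{12}=\bigotimes_jQ^j$, and let $O^j$ be the other component of block $j$. Let $\lambda_j\in[0,\infty]$ be the ratio of the densities of $Q^j$ and $O^j$, with $0/0=0$. Then $L=L_{12}=\lambda_1\lambda_2\wedge\lambda_3\lambda_4$, $Q$-almost surely.

The set $E_j=\{\lambda_j\ge(1-\gamma/4)^{-1}\}$ has $Q^j(E_j)\ge\gamma/4$, because $\gamma/2\le\mathrm{TV}(Q^j,O^j)\le Q^j(E_j)+\gamma/4$. Let $\chi=1\wedge\epsilon L$ on $E_1\times\dots\times E_4$, and $\chi=0$ elsewhere. Harris's inequality gives
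$$b:=\epsilon\,Q\chi\ge c\,\epsilon\,Q(1\wedge\epsilon L). \tag{9}$$

We now make $\chi$ insensitive to the nuisance parameters to first order, as in Neyman's orthogonal scores. Put $\varphi=\prod_j(I-O^j)\chi$, where $O^j$ acts by integrating out block $j$. Then $|\varphi|\le16$, and for any distributions $B^j$,
$$\Big(\bigotimes_jB^j\Big)\varphi=\int\chi\,d\bigotimes_j(B^j-O^j),\qquad\Big(\bigotimes_jB^j\Big)\varphi^2\le16\int\chi^2\,d\bigotimes_j(B^j+O^j). \tag{10}$$
The inequality follows by expanding $\varphi$ into 16 terms and applying the Cauchy–Schwarz and Jensen inequalities. We use (10) three times.

*Mean under $P$.* By Lemma 6.3, class 1 of $P$ is within $C\delta$ of $O^j$ in blocks 3 and 4. Class 2 is within $C\delta$ of $O^j$ in blocks 1 and 2. Hence $|P\varphi|\le C\delta^2$.

*Mean under $R$.* Every $Q_{kl}$ other than $Q$ has a factor $O^j$ and contributes zero. On $E_j$ we have $Q^j-O^j\ge(\gamma/4)Q^j$. Hence $R\varphi\ge cb$.

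*Second moment under $R$.* On $E_j$ we have $O^j\le Q^j$, so $R\varphi^2\le256R\chi^2$. Where $\chi>0$, the density of $R$ is at most $(\epsilon+1/L)q_{12}$. Since $\chi^2(\epsilon+1/L)\le2\epsilon\chi$, we get $R\varphi^2\le512b$.

Lemma 6.1 now yields $cb\le C(\delta\sqrt b+\delta^2)$, so $b\le C\delta^2$. Together with (9), this proves the claim. ∎

*Proof of Theorem 2.2.* Apply Lemma 6.2 to boxes, which have at most $(2n+1)^{2p}$ restrictions to $2n$ points. With probability at least $1-1/n$, every grid satisfies $H(\mathfrak g\mathbb P_n,\mathfrak gR)\le\rho_0$. This proves the level. On the same event, the test rejects whenever
$$\inf_{P\in\mathcal N}H(\mathfrak gR,\mathfrak gP)>3\rho_0\quad\text{for some grid }\mathfrak g. \tag{11}$$
Note that $\rho_0^2\le C\log n/n$.

For the power, keep the notation of the preceding proof. We may assume that the $(1,2)$ term is at least $\mathcal I/2$, which implies $\epsilon\ge1/n$. By Harris's inequality, restricting $Q(1\wedge\epsilon L)$ to the event that all $\lambda_j\ge1$ costs a constant factor.

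On that event, round each $\lambda_j\wedge\epsilon^{-1}$ down to a power of two. This reduces $1\wedge\epsilon L$ by a factor of at most 4, and there are at most $(1+\log_2n)^4$ outcomes. Hence some $u_1,\dots,u_4\ge1$ satisfy
$$\epsilon\,Q(\lambda_j\ge u_j\text{ for all }j)\,\big(1\wedge\epsilon(u_1u_2\wedge u_3u_4)\big)\ge c\,\mathcal I/\log^4n. \tag{12}$$

Reduce block $j$ to the three cells $\{\lambda_j<1\}$, $\{1\le\lambda_j<u_j\}$ and $\{\lambda_j\ge u_j\}$. This preserves $\mathrm{TV}(Q^j,O^j)$, and the likelihood ratio of the last cell is at least $u_j$. So the reduced model satisfies Condition A with $\gamma/2$, and its value of $\mathcal I$ is at least the left side of (12).

By Theorem 2.1, its squared distance from the null is at least $c\,\mathcal I/\log^4n$. Piecewise monotonicity gives a grid that refines these cells, and refinement cannot decrease the distance. Thus (11) holds. ∎

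### 6.3 Proof of Proposition 3.1

Let $\mathcal K_j$ contain the coarsening given by Lemma 6.5 for each $\Gamma\in\mathcal G$. These lists do not depend on $\pi$, $\pi'$ or $F'$.

For $0\le j\le d$, let $\Delta_j(F')$ be the largest squared Hellinger distance between $P_{\pi',F'}$ and $P_{\pi,F}$ when views $1,\dots,j$ are left intact and each view $i>j$ is coarsened by a member of $\mathcal K_i$. Then $\Delta_0(F')$ is the maximum in (4), and $\Delta_d(F')=H^2(P_{\pi',F'},P_{\pi,F})$.

We claim that for each $F'\in\mathcal F$ and $j\ge1$, there is $F''\in\mathcal F$ with
$$\Big(1-\frac1{2d}\Big)\Delta_j(F'')\le\Delta_{j-1}(F')+\frac2{dn}. \tag{13}$$
Since $(1-\frac1{2d})^d\ge\frac12$, applying (13) for $j=1,\dots,d$ proves (4).

We obtain $F''$ by changing view $j$ only. Write $B=F'^j$ and $T=F^j$. Let $u$ index the finitely many choices of coarsenings for the views after $j$. Let $P_{k,u}$ be the measure
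$$\sum_{z:z_j=k}\pi'(z)\bigotimes_{i\ne j}F'^i_{z_i}$$
after the coarsenings $u$ are applied. Define $R_{k,u}$ from $(\pi,F)$ in the same way, and let $\Psi_u$ be the corresponding function in Lemma 6.4.

If $B$ is replaced by $A\in\mathcal F_j$, then Fubini's theorem shows that $\Delta_j$ becomes $\max_u\Psi_u[A,T]$. Each $\Psi_u[A,T]$ is convex in $A$. By the minimax theorem, there is a probability vector $(w_u)$ such that
$$\inf_{A\in\mathcal F_j}\max_u\Psi_u[A,T]=\inf_{A\in\mathcal F_j}\Psi[A,T],\qquad\Psi=\sum_uw_u\Psi_u. \tag{14}$$

The function $\Psi$ is again of the form in Lemma 6.4, with the measures $\bigoplus_uw_uP_{k,u}$ and $\bigoplus_uw_uR_{k,u}$ on a disjoint union. Take $\Gamma\in\mathcal G$ satisfying (6), and let $\kappa\in\mathcal K_j$ be its coarsening. The densities of $A$ and $T$ have total integral $2K$. Therefore (6) and (7) give
$$\Big(1-\frac1{2d}\Big)\inf_A\Psi[A,T]-\frac1{dn}\le\inf_A\Gamma[A,T]\le\sum_i\Gamma(B\kappa_i,T\kappa_i)\le\sum_uw_u\sum_i\Psi_u(B\kappa_i,T\kappa_i).$$
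The last inner sum is the squared distance between $P_{\pi',F'}$ and $P_{\pi,F}$ after the coarsenings $(\kappa,u)$. It is at most $\Delta_{j-1}(F')$. Choosing $A$ within $1/(dn)$ of the left side of (14) proves (13). ∎

### 6.4 Proofs of Theorem 3.1 and Theorem 5.1

We first analyze (5) for an arbitrary family $\mathcal K$. Let $R$ be the average law of the data. By Lemma 6.2, $S_{\mathcal A}(\mathbb P_n,R)<\rho(N)$ with probability at least $1-1/n$. On this event the true label law belongs to $\widehat C$. This proves coverage in both theorems.

On the same event, each $\pi'\in\widehat C$ has an $F'$ such that $P=P_{\pi',F'}$ satisfies $S_{\mathcal A}(P,R)\le2\rho(N)$. Given $\kappa\in\mathcal K$, choose $P_1,P_2\in\mathcal M$ within $n^{-1/2}$ of $\kappa P$ and $\kappa R$. Every event $E$ used to define $\mathcal A$ then satisfies
$$\big|\sqrt{P_1(E)}-\sqrt{P_2(E)}\big|\le2\rho(N)+2n^{-1/2}.$$
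Lemma 6.1(2) gives $H^2(P_1,P_2)\le C\rho(N)^2\log n$. By the triangle inequality,
$$n\sup_{\kappa\in\mathcal K}H^2(\kappa P,\kappa R)\le C\log n\,\big[\log N_{\mathcal K}+(|\mathcal Z|+dKm)\log(dn)\big]. \tag{15}$$

*Proof of Theorem 3.1.* Take $m=M$ and $N_{\mathcal K}=\prod_j|\mathcal K_j|$. Then (4) and (15) give part 2. For part 3, the set contains $\pi'$ with probability at least $1-\alpha$ under $(\pi',F')$. Passing to $(\pi,F)$ changes this probability by at most $\sqrt n\,H(P_{\pi',F'},P_{\pi,F})$. Now take the infimum over $F'$. ∎

*Proof of Theorem 5.1.* Put $m=(M+K)^{K+1}$. An array of sets $S_{vv'}\in\mathcal H_j$, indexed by $v,v'\in[m]$, defines a coarsening of view $j$. It sends $x$ to the first $v$ such that $x\notin S_{vv'}$ for all $v'$, and to $m$ if there is no such $v$. Let $\mathcal K$ consist of all products of these coarsenings. Sauer's lemma gives $N_{\mathcal K}\le(2n+1)^{Vm^2d}$.

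Let $F$ be compatible. The first index maximizing $c_v\cdot f^j(x)$ is a coarsening of this type, with $S_{vv'}=\{(c_{v'}-c_v)\cdot f^j>0\}$. By Lemma 6.5, each coarsening in Proposition 3.1 is a further randomization of such an index. By data processing, (4) remains true with the supremum taken over $\mathcal K$. Combining this with (15) completes the proof. ∎

### 6.5 Proof of Theorem 4.1

Write $D_{kl}(w)=\|w-\bar\mu_{kl}\|^2$. At $x=w\sqrt{2\log n}$ we have $q_{kl}(x)=n^{-D_{kl}(w)+o(1)}$, uniformly over bounded sets of $w$.

*Upper bound.* Let $\pi\in\Pi_n(\beta)$. Some off-diagonal entry $\pi_{k'l'}$ is at least $n^{-\beta}/K^2$. Since $\beta<\beta^*$, there is a $w$, depending only on $(k',l')$, with
$$\beta+D_{k'l'}(w)<1\qquad\text{and}\qquad2\beta+2D_{k'l'}(w)-D(w)<1. \tag{16}$$
Put $x=w\sqrt{2\log n}$. Let $(k,l)$ maximize $\pi_{kl}q_{kl}(x)$ over off-diagonal pairs, and call the maximum $y$. With $r$ the density of $R$,
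$$y\ge n^{-\beta-D_{k'l'}(w)-o(1)},\qquad r(x)\le K^2y+n^{-D(w)+o(1)}. \tag{17}$$

We next construct, in each block, a step function that has mean zero under all components but one. Fix block $j$, with centers $\vartheta_1,\dots,\vartheta_K$ and densities $f_1,\dots,f_K$. Put $s=(\log n)^{-1/2}$. For large $n$ there is a unit vector $e$ such that the numbers $e\cdot\vartheta_v$ differ pairwise by at least 1; a random direction has this property with positive probability. For $0\le i<K$,
$$\frac{f_v(x^j+ise)}{f_v(x^j)}=\exp(-i^2s^2/2)\,\zeta_v^i,\qquad\zeta_v=\exp\{s\,e\cdot(\vartheta_v-x^j)\}.$$
The $\zeta_v$ are bounded and differ pairwise by at least $cs$. By the Vandermonde formula, this $K\times K$ matrix has an inverse of norm at most $Cs^{-K^2}$.

Replace evaluation at each point $x^j+ise$ by averaging over a cube of side $s^{K^2+2}$ around it. The entries change by $O(s^{K^2+1})$, so the bound on the inverse persists. Hence, for any target label, there is a combination $a_j$ of the indicators of these cubes with three properties:

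* $|a_j|\le1$;
* $F^j_va_j\ge n^{-o(1)}f_v(x^j)$ when $v$ is the target;
* $F^j_va_j=0$ for every other $v$.

Use target $k$ in blocks 1 and 2, and target $l$ in blocks 3 and 4. Put $\varphi=\bigotimes_ja_j$. Then $R\varphi\ge n^{-o(1)}y$. On the support of $\varphi$, every component density is within a constant factor of its value at $x$, so $R\varphi^2\le Cr(x)$.

In each block, add $K$ disjoint cubes around the centers, with sides tending to infinity. The $2K$ cubes per block generate a grid $\mathfrak g$ with at most $4K+1$ intervals per axis. The added cubes ensure that $\mathfrak gR$ satisfies Condition A for large $n$.

Take $P\in\mathcal N$, and suppose that $\delta=H(\mathfrak gP,\mathfrak gR)$ is small enough for Lemma 6.3. Each class of $P$ differs from $k$ or from $l$, so it gives mean $O(\delta)$ to at least two of the $a_j$. Thus $|P\varphi|\le C\delta^2$. Lemma 6.1(1) yields $n^{-o(1)}y\le C(\delta\sqrt{r(x)}+\delta^2)$, and therefore
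$$\delta^2\ge n^{-o(1)}\min\{y,\ y^2/r(x)\}.$$
By (16) and (17), this is at least $n^{-1+c}$ for some $c>0$. Hence (11) holds for large $n$, uniformly in $\pi$.

*Lower bound.* Let $(k,l)$ attain the minimum defining $\beta^*$, and put $\epsilon=n^{-\beta}$. Take $P_0=K^{-1}\sum_vQ_{vv}$ and $R=(1-\epsilon)P_0+\epsilon Q_{kl}$. By (8),
$$H^2(R,P_0)\le2\epsilon^2+C\int\min\Big\{\epsilon q_{kl},\ \frac{\epsilon^2q_{kl}^2}{\max_vq_{vv}}\Big\}.$$
The first term is $o(1/n)$ because $\beta>\beta^*\ge1/2$. Outside a ball of radius $C\sqrt{\log n}$, the integral is at most $n^{-2}$. Inside the ball, the integrand is at most $n^{-1-(\beta-\beta^*)+o(1)}$: use the first entry of the minimum where $D(w)\ge1$, and the second elsewhere. The ball has volume $n^{o(1)}$, so $nH^2(R,P_0)\to0$. ∎

### 6.6 Proofs of Technical Lemmas

*Proof of Lemma 6.1.* For part 1, write $p-r=2\sqrt r(\sqrt p-\sqrt r)+(\sqrt p-\sqrt r)^2$ and use the Cauchy–Schwarz inequality.

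Part 2 is a simple form of the results in [4, 22]. Let $E_i=\{p>(1+2^{-i})r\}$ and $E_{-1}=\varnothing$. On $E_i\setminus E_{i-1}$ we have $(\sqrt p-\sqrt r)^2\le4^{-i}p$. Since $P(E_i)\ge(1+2^{-i})R(E_i)$,
$$4^{-i}P(E_i)\le C\big(\sqrt{P(E_i)}-\sqrt{R(E_i)}\big)^2.$$
The part of $\{p\ge r\}$ outside the last $E_i$ contributes at most $1/n$ to $\delta^2$. Sum over $i$, and treat $\{r>p\}$ in the same way. ∎

*Proof of Lemma 6.2.* We use Vapnik–Chervonenkis symmetrization. Let $\mathbb P_n'$ come from an independent copy of the sample. For each $\varphi$,
$$\mathbb E\big(\sqrt{\mathbb P_n'\varphi}-\sqrt{R\varphi}\big)^2\le\mathrm{Var}(\mathbb P'_n\varphi)/R\varphi\le1/n.$$
Markov's inequality therefore gives
$$\Pr\big(S_{\mathcal A}(\mathbb P_n,R)>u+\sqrt{2/n}\big)\le2\Pr\big(S_{\mathcal A}(\mathbb P_n,\mathbb P_n')>u\big).$$

Swap each observation with its copy independently with probability $1/2$. This preserves the joint law and the quantity $b=\mathbb P_n\varphi+\mathbb P_n'\varphi$. The squared differences of $\varphi$ within pairs sum to at most $nb$. Also, $|\sqrt{\mathbb P_n\varphi}-\sqrt{\mathbb P_n'\varphi}|>u$ implies $|\mathbb P_n\varphi-\mathbb P_n'\varphi|>u\sqrt b$.

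By Hoeffding's inequality and a union bound, the right side of the last display is at most $4Ne^{-nu^2/2}$. Take $u=\rho(N)/2$, which exceeds $\sqrt{2/n}$. ∎

*Proof of Lemma 6.3.* This is a quantitative version of the usual simultaneous diagonalization argument; see [2]. By Condition A and the Hahn–Banach theorem, there are functions $e^j_k$ with $|e^j_k|\le1/\gamma$ and $F^j_le^j_k=\mathbf 1\{k=l\}$.

Form the matrix with rows $(k,l)$ and columns $(k',l')$ whose entries are the means of $e^1_k\otimes e^2_{k'}\otimes e^3_l\otimes e^4_{l'}$. Under $R$ it is $\mathrm{diag}(\pi_{kl})$. Under $P$ it has rank at most $K$. The two matrices differ by $O(\delta)$, so at most $K$ entries of $\pi$ exceed $C\delta$.

Every row and column of $\pi$ has an entry of at least $\gamma/K$. For small $\delta$, the large entries therefore form a permutation, and it is the unique minimizer in $\ell(\pi)$. By our numbering it is the identity. Thus $\pi_{kk}\ge\gamma/K$ and $\ell(\pi)\le C\delta$.

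Let $U^j_{kv}=A^j_ve^j_k$, $W=\mathrm{diag}(w_v)$ and $\Pi=\mathrm{diag}(\pi_{kk})$. Take distinct blocks $i,i',j$ and a function $f$ on block $j$ with $|f|\le1$. Comparing means under $P$ and $R$ gives
$$U^i\,\mathrm{diag}(A^jf)\,W(U^{i'})^T=\mathrm{diag}(F^jf)\,\Pi+O(\delta).$$
The case $f=1$ reads $U^iW(U^{i'})^T=\Pi+O(\delta)$. All entries are bounded, so $W$ and every $U^i$ have determinants bounded away from zero. Substitute this expression for $\Pi$ and cancel $W(U^{i'})^T$. This gives $U^i\,\mathrm{diag}(A^jf)-\mathrm{diag}(F^jf)\,U^i=O(\delta)$. Taking the supremum over $f$,
$$|U^i_{kv}|\,\|A^j_v-F^j_k\|_1\le C\delta\qquad\text{for all }i\ne j.$$

Since $|\det U^1|\ge c$, we can number the classes of $P$ so that $|U^1_{kk}|\ge c$ for all $k$. This proves the claim for $j=2,3,4$. It follows that $U^2=I+O(\delta)$, and taking $i=2$ proves the claim for $j=1$. ∎

*Proof of Lemma 6.4.* The function $\Psi$ is convex and positively homogeneous, and $0\le\Psi(x)\le\|x\|_1$. Put $\tau=c/d$ and $s=c(Kdn)^{-3}$ for a small universal $c$.

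*Step 1: local quadratic approximation.* Cover $[s,2]^{2K}$ by at most $(C\tau^{-1}\log(1/s))^{2K}$ boxes $\{b\le x\le(1+\tau)b\}$, with $b=(b',b'')\in[s,2]^{2K}$. Let $\mathbf p,\mathbf r$ be the density vectors of $(P_k)$ and $(R_k)$. For each box define a seminorm on $\mathbb R^{2K}$ by
$$\|x\|_b^2=\int\frac{(a\cdot\mathbf p-t\cdot\mathbf r)^2}{(\sqrt{b'\cdot\mathbf p}+\sqrt{b''\cdot\mathbf r})^2},$$
with $0/0=0$. Replacing $b$ by $x$ in the denominator gives $\Psi(x)$. Hence
$$\Psi(x)=(1+O(\tau))\|x\|_b^2\qquad\text{whenever }(1-\tau)b\le x\le(1+2\tau)b. \tag{18}$$
In particular, $\|x\|_b\le C\sqrt K$ on the box.

*Step 2: a net.* For each radius $\varrho=s,2s,4s,\dots$ up to order $\sqrt K$, take a maximal $\tau\varrho$-separated subset of $\{x\text{ in the box}:\|x\|_b\le\varrho\}$. Separation is measured in $\|\cdot\|_b$, and the subset has at most $(3/\tau)^{2K}$ points. Every $x$ in the box then has a net point $x_0$ in the same box with
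$$\|x-x_0\|_b\le\tau(2\|x\|_b+s).$$
Over all boxes and radii, there are at most $M\le(Kd\log n)^{CK}$ net points.

*Step 3: supporting forms.* At each net point $x_0$, take a subgradient of $\Psi$. By homogeneity it defines a linear form $\xi\le\Psi$ with $\xi(x_0)=\Psi(x_0)$. For $x$ as in Step 2, both $x_0$ and $2x_0-x$ lie in the range of (18). Both are within $2\tau(2\|x\|_b+s)$ of $x$. Their values of $\Psi$ therefore differ from $\Psi(x)$ by $O(\tau\Psi(x)+s^2)$, and
$$\xi(x)=2\xi(x_0)-\xi(2x_0-x)\ge2\Psi(x_0)-\Psi(2x_0-x)\ge(1-C\tau)\Psi(x)-Cs^2. \tag{19}$$
The coefficients of $\xi$ are at most 1, because $\xi\le\Psi\le\|\cdot\|_1$. They are at least $-8K/s$, because $\xi(x_0)\ge0$ and $x_0\in[s,4]^{2K}$.

*Step 4: extension and rounding.* Let $x\ge0$ with $\|x\|_1=1$, and put $\tilde x=x+s\mathbf 1$. The triangle inequality for $H$ gives $|\sqrt{\Psi(\tilde x)}-\sqrt{\Psi(x)}|\le2\sqrt{Ks}$. Apply (19) at $\tilde x$, and use $\xi(x)\ge\xi(\tilde x)-2Ks$. This gives
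$$\xi(x)\ge(1-C\tau)\Psi(x)-C\sqrt{Ks}.$$

Round all coefficients down to multiples of $s$. This preserves $\xi\le\Psi$ on $\mathbb R^{2K}_+$ and lowers $\xi(x)$ by at most $s$. For small $c$, the maximum $\Gamma$ of the rounded forms satisfies (6) when $\|x\|_1=1$, and hence everywhere by homogeneity.

Finally, let $\mathcal G$ contain all maxima of $M$ linear forms with coefficients in $s\mathbb Z\cap[-9K/s,1]$. Then $\log|\mathcal G|\le CKM\log(Kdn)$. ∎

*Proof of Lemma 6.5.* Write $\Gamma(a,t)=\max_i(\alpha_i\cdot a+\alpha_i'\cdot t)$, and define
$$G(A,\kappa)=\sum_i(\alpha_i\cdot A\kappa_i+\alpha'_i\cdot T\kappa_i).$$
Then $\max_\kappa G(A,\kappa)=\Gamma[A,T]$, and $G(B,\kappa)$ is at most the right side of (7).

Suppose first that $\mathcal F_j$ is convex and dominated by $\nu$. The coarsenings form a convex, weak-$*$ compact subset of $L^\infty(\nu)^M$. The function $G$ is affine in each argument and continuous in $\kappa$. The minimax theorem gives $\kappa^*$ with
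$$\inf_AG(A,\kappa^*)=\inf_A\Gamma[A,T],$$
which proves (7).

Now let $\mathcal F_j$ be unrestricted, and let $t$ be a density vector of $T$ with respect to $\nu$. Apply the first case to the class of all tuples dominated by $\nu$. Let $b_k$ be the $\nu$-essential infimum of $\sum_i\kappa_i^*(x)\alpha_{ik}$. Evaluating $\inf_AG(A,\kappa^*)$ over that class gives
$$\inf_{A\in\mathcal F_j}\Gamma[A,T]\le\sum_kb_k+\int\sum_i\kappa^*_i\,\alpha_i'\cdot t\,d\nu. \tag{20}$$

For $\nu$-almost every $x$, the vector $\kappa^*(\cdot\mid x)$ lies in the polytope
$$\mathcal W=\Big\{w\in\mathbb R_+^M:\sum_iw_i=1,\ \sum_iw_i\alpha_{ik}\ge b_k\text{ for all }k\Big\}.$$
With $K$ slack variables, $\mathcal W$ is described by $K+1$ equations in $M+K$ nonnegative variables. So it has at most $(M+K)^{K+1}$ vertices.

For every $x$, let $\kappa(\cdot\mid x)$ be the first vertex $w$ maximizing $(\sum_iw_i\alpha_i')\cdot t(x)$. This kernel takes values in $\mathcal W$ at every point. Hence $\sum_i\alpha_i\cdot B\kappa_i\ge\sum_kb_k$ for every tuple $B$, dominated or not. Moreover, $\sum_i\alpha'_i\cdot T\kappa_i$ is at least the integral in (20). Thus $G(B,\kappa)$ is at least the right side of (20), which proves (7). The kernel has the stated form. ∎
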